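\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\def\bbC{\mathbb{C}}
\def\calK{\mathcal{K}}
\def\ML{\mathcal{ML}}
\def\HD{\mathrm{HD}}

\title{A short proof of the fundamental properties\\ of the $q$-middle Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adachi and Nobukawa showed that the $q$-middle Laplace transform preserves the class of irreducible non-exceptional equations and is invertible on it. They deduced this from the corresponding theorem for differential equations. We give a direct proof, in which both assertions follow by applying one linear map to two kinds of invariant subspaces.

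As an application, the same argument proves Yamakawa's theorem on Harnad duality for poles of arbitrary order.
\end{abstract}

\section{Introduction}

Middle convolution was introduced by Katz \cite{Katz} in his study of rigid local systems, and was turned into an operation on tuples of matrices by Dettweiler and Reiter \cite{DR}. Sakai and Yamaguchi \cite{SY} found a $q$-analog, which Arai and Takemura \cite{AT} and Nobukawa \cite{N} later reformulated. Much of the usefulness of these operations comes from two properties: under mild conditions they are invertible and they preserve irreducibility.

Recently, Adachi and Nobukawa \cite{AN} defined the \emph{$q$-middle Laplace transform} for equations
\[
D_xu=\left(A_\infty+\sum_{i=1}^m\frac{A_i}{x-t_i}\right)u
\qquad (A_\infty,A_i\in\mathrm{Mat}(n,\bbC))
\]
with diagonal $A_\infty$, where $D_x$ is the $q$-derivative. Their main theorem \cite[Theorem 2.9]{AN} establishes the same two properties for this transform. Its proof matches the matrices, up to scalars, with those of the differential case and then quotes the theorem for that case.

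We know of two proofs of the quoted theorem. Yamakawa \cite[Theorem 7]{Y11} works with Harnad duality \cite{H} and allows poles of any order. He attaches to an equation a quiver representation on two vector spaces and shows that it is stable. He proves by geometric invariant theory that a stable representation is determined by its equation, and then transfers irreducibility between equations and representations (see also \cite[Sections 2.3 and 2.4]{Y16}). Adachi \cite[Theorem 2.10]{A} treats the middle Laplace transform as a functor on meromorphic connections. He first proves the inversion formula. He then obtains irreducibility by applying the inverse transform to an invariant subspace, transforming back, and using that formula.

\medskip

In this paper, we prove the theorem of Adachi and Nobukawa from the definitions. We use a single map $\Psi$ from the second transform, \emph{before its quotient is taken}, to the original space $V$. If $V$ is irreducible, then $\Psi$ sends every invariant subspace to $0$ or onto $V$. Applied to the subspaces coming from the first transform, this gives irreducibility. Applied to the subspace that is to be divided out, it gives inversion. No stability condition, uniqueness theorem or functoriality is needed.

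The ingredients have precedents. The maps $P$ and $Q$ below are those of \cite{H,Y11}. The map $\Psi$ is of the type $(v_i)\mapsto\sum_iA_iv_i$ used in \cite{DR} for the composition law of middle convolution, and the inversion formula in \cite[Section 4]{A} is also proved by explicit maps. Our contribution is the short argument that draws the whole theorem from this one map.

Section \ref{sec:qML} contains the definitions and the complete proof. Section \ref{sec:qmc} records, in the same notation, the decomposition of $q$-middle convolution found in \cite{AN}. In Section \ref{sec:HD} we apply the argument to Harnad duality, and Section \ref{sec:end} concludes.

Throughout, $0<|q|<1$, a branch of $\log q$ is fixed, and
\[
D_x^{\pm}f(x)=\frac{f(q^{\pm1}x)-f(x)}{(q^{\pm1}-1)x},\qquad
D_x=D_x^+,\qquad [\lambda]=\frac{1-q^\lambda}{1-q}.
\]

\section{$q$-middle Laplace transform}\label{sec:qML}

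We consider the following equations on $V=\bbC^n$, $n\ge1$:
\begin{equation}\label{eq:E}
D_x^{\pm}u=\left(A_\infty+\sum_{i=1}^m\frac{A_i}{x-t_i}\right)u,
\qquad A_\infty=\sum_{j=1}^l\tau_jE_j .
\end{equation}
Here the $t_i$ are distinct, the $\tau_j$ are distinct, and $E_1,\dots,E_l$ are the projections of a direct sum decomposition of $V$. We allow $E_j=0$, which only adds a term with zero residue to the transforms below.

\subsection{Definition of the transform}

From the tuple $(E_j;A_i)$ on $V$ we construct a tuple $(F_i;C_j)$ on $V^m$. The operator $F_i$ is the projection onto the $i$-th summand, and
\begin{equation}\label{eq:C}
C_j(v_1,\dots,v_m)=(E_ja,\dots,E_ja),\qquad a=\sum_{i=1}^mA_iv_i .
\end{equation}
The subspace $\calK=\bigoplus_i\Ker A_i$ is preserved by every $F_i$ and killed by every $C_j$. Hence these operators act on $W=V^m/\calK$, where we denote them by the same letters. Put $S=\sum_it_iF_i$.

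\begin{definition}[Definitions 2.2 and 2.6 of \cite{AN}]
The \emph{$q$-middle Laplace transform} $\ML_q^+$ and the \emph{inverse $q$-middle Laplace transform} $\ML_q^-$ send \eqref{eq:E}, with the sign $+$ and $-$ respectively, to the following equations on $W$:
\begin{align}
\ML_q^+:\qquad D_x^-v&=\left(-qS+\sum_{j=1}^l\frac{-qC_j}{x-\tau_j}\right)v,\label{eq:plus}\\
\ML_q^-:\qquad D_x^+v&=\left(S+\sum_{j=1}^l\frac{-q^{-1}C_j}{x+\tau_j/q}\right)v.\label{eq:minus}
\end{align}
\end{definition}

In the notation of \cite{AN}, our $S$ and $C_j$ are $\bar S$ and $-\bar B_j$.

Writing $[v_1,\dots,v_m]$ for a class in $W$, we define $P\colon V\to W$ and $Q\colon W\to V$ by
\[
Pv=[v,\dots,v],\qquad Q[v_1,\dots,v_m]=\sum_{i=1}^mA_iv_i .
\]
By construction,
\begin{equation}\label{eq:PQ}
A_i=QF_iP,\qquad C_j=PE_jQ .
\end{equation}
For $w=[v_1,\dots,v_m]$ we have $QF_iw=A_iv_i$ and $w=\sum_iF_iPv_i$. Therefore, if a subspace $U\subset W$ is preserved by all $F_i$, then
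\begin{equation}\label{eq:min}
QU=0\ \Longrightarrow\ U=0,\qquad\qquad PV\subset U\ \Longrightarrow\ U=W .
\end{equation}

\subsection{Invertibility and irreducibility}

\begin{definition}
A subspace is \emph{invariant} for \eqref{eq:E} if $A_\infty,A_1,\dots,A_m$ preserve it. The equation is \emph{irreducible} if $V\ne0$ and its only invariant subspaces are $0$ and $V$. It is \emph{exceptional} if $n=1$ and all $A_i$ vanish. Two equations are \emph{equivalent} if a constant linear isomorphism carries the coefficients of one to those of the other.
\end{definition}

Each $E_j$ is a polynomial in $A_\infty$, so being invariant means being preserved by the tuple $(E_j;A_i)$. Likewise, the invariant subspaces of \eqref{eq:plus} and of \eqref{eq:minus} are those of the tuple $(F_i;C_j)$.

\begin{theorem}[Theorem 2.9 of \cite{AN}]\label{thm:main}
Let \eqref{eq:E}, with either sign, be irreducible and non-exceptional.
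\begin{itemize}
\item Its image under $\ML_q^{\mp}\circ\ML_q^{\pm}$ is equivalent to \eqref{eq:E}.
\item Its image under $\ML_q^{\pm}$ is irreducible and non-exceptional.
\end{itemize}
\end{theorem}

\begin{proof}
We first write down the second transform. Applied to $(F_i;C_j)$ on $W$, the construction above gives the coordinate projections $E_j'$ of $W^l$, the operators
\[
A_i'(w_1,\dots,w_l)=(F_ic,\dots,F_ic),\qquad c=\sum_{j=1}^lC_jw_j ,
\]
and the subspace $\calK'=\bigoplus_j\Ker C_j$. Multiplying all residues by a nonzero scalar leaves their kernels unchanged and multiplies \eqref{eq:C} by that scalar. So the factors $-q$ in \eqref{eq:plus} and $-q^{-1}$ in \eqref{eq:minus} cancel in either order, and $\ML_q^\mp\circ\ML_q^\pm$ sends \eqref{eq:E} to
\begin{equation}\label{eq:double}
D_x^\pm u=\left(\sum_{j=1}^l\tau_jE_j'+\sum_{i=1}^m\frac{A_i'}{x-t_i}\right)u
\qquad\text{on } W^l/\calK' .
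\end{equation}
Some $A_i$ is nonzero, for otherwise an eigenline of $A_\infty$ would be invariant and the equation would be exceptional. Hence $P\neq0$ and $W\ne0$.

Now define
\[
\Psi\colon W^l\to V,\qquad \Psi(w)=\sum_{j=1}^lE_jQw_j\qquad (w=(w_1,\dots,w_l)).
\]
By \eqref{eq:PQ},
\begin{equation}\label{eq:key}
PE_j\Psi(w)=C_jw_j,\qquad\text{and so}\qquad P\Psi(w)=\sum_{j=1}^lC_jw_j .
\end{equation}
Thus $\Psi A_i'=\sum_jE_jQF_iP\Psi=A_i\Psi$, and clearly $\Psi E_j'=E_j\Psi$. Since $V$ is irreducible, \emph{$\Psi$ maps every subspace invariant under $(E_j';A_i')$ to $0$ or onto $V$}. We use this twice.

(a) Let $U\subset W$ be a nonzero invariant subspace. Then $U^l$ is invariant. Its image contains $QU$, which is nonzero by \eqref{eq:min}, so $\Psi(U^l)=V$. Now \eqref{eq:key} gives $PV=\sum_jC_jU\subset U$, and $U=W$ by \eqref{eq:min}. Hence the transform is irreducible. The case $U=W$ also shows that $\Psi$ is surjective.

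(b) The subspace $\calK'$ is invariant, and $P\Psi(\calK')=0$ by \eqref{eq:key}. As $PV\neq0$, this forces $\Psi(\calK')=0$. Conversely, $\Ker\Psi\subset\calK'$ by the first identity in \eqref{eq:key}.

Therefore $\Psi$ induces an isomorphism $W^l/\calK'\to V$, which carries \eqref{eq:double} to \eqref{eq:E}. In particular $\calK'\ne W^l$, so some $C_j$ is nonzero and the transform is non-exceptional.
\end{proof}

\begin{remark}
For simple poles and diagonal $A_\infty$, the uniqueness theorem in \cite{Y11} reduces to the uniqueness of rank factorizations. Even so, that route passes irreducibility from $V$ to the pair $(V,W)$ and on to $W$, checks stability with $V$ and $W$ exchanged, and then applies uniqueness. Paragraphs (a) and (b) replace all of these steps. Compared with \cite{A}, the saving comes from the inclusion $P\Psi(U^l)\subset U$. It proves irreducibility without the inversion formula, and the surjectivity needed for inversion is obtained along the way.
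\end{remark}

\section{$q$-middle convolution}\label{sec:qmc}

For completeness we include the second structural result of \cite{AN}. It is independent of Theorem \ref{thm:main}, and here we only condense the original argument.

\subsection{A review of the definition}

Take \eqref{eq:E} with the sign $+$ and $A_\infty=0$, so that $l=1$, $E_1=I$ and $\tau_1=0$. For $\lambda\in\bbC$, put $G=q^\lambda C_1+[\lambda]I\in\End(V^m)$.

\begin{definition}[\cite{AT,N}; Definition 3.1 of \cite{AN}]
The \emph{$q$-middle convolution} $mc_\lambda$ sends this equation to
\begin{equation}\label{eq:mc}
D_xv=\left(\sum_{i=1}^m\frac{F_iG}{x-t_i}\right)v,
\end{equation}
regarded as an equation on $V^m/(\calK+\Ker G)$.
\end{definition}

We write $add_0^{-\lambda}$ for the change of unknown $v(x)\mapsto x^{-\lambda}v(x)$, and $\sigma_\lambda$ for the change $v(x)\mapsto v(q^{-\lambda}x)$.

\subsection{Decomposition of $q$-middle convolution}

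\begin{theorem}[Theorem 3.10 and Remark 3.12 of \cite{AN}]\label{thm:mc}
If $[\lambda]\ne0$ or $\bigcap_i\Ker A_i=0$, then, up to equivalence,
\[
mc_\lambda=\ML_q^-\circ\sigma_\lambda\circ add_0^{-\lambda}\circ\ML_q^+ .
\]
\end{theorem}

\begin{proof}
We have $D_x^-(x^{-\lambda}v)=x^{-\lambda}\bigl(q^\lambda D_x^-v-q[\lambda]v/x\bigr)$. Hence the first three operations give, in turn, the $D_x^-$-equations on $W$ with coefficients
\[
-q\left(S+\frac{C_1}{x}\right),\qquad
-q\left(q^\lambda S+\frac{G}{x}\right),\qquad
-q\left(S+\frac{G}{x}\right).
\]
The last equation has a single pole. So $\ML_q^-$ divides $W$ by the kernel of $G$ on $W$, and yields \eqref{eq:mc} on $V^m/G^{-1}(\calK)$.

It remains to show that $G^{-1}(\calK)=\calK+\Ker G$. The operator $G$ acts on $\calK$ as the scalar $[\lambda]$. If $[\lambda]\neq0$, then $\calK=G(\calK)$, and the equality follows. If $[\lambda]=0$, then $\calK\subset\Ker G$, and $Gv=(a,\dots,a)$ as in \eqref{eq:C}. This vector lies in $\calK$ only if $a\in\bigcap_i\Ker A_i=0$, so both sides equal $\Ker G$.
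\end{proof}

\section{Application to Harnad duality}\label{sec:HD}

The proof of Theorem \ref{thm:main} does not depend on the poles being simple or on the constant term being diagonalizable. Let $A(x)$ be any $\End(V)$-valued rational function that is finite at infinity, with expansion
\[
A(x)=T+\sum_{r\ge0}M_rx^{-r-1}.
\]
Invariance, irreducibility and equivalence now refer to the operators $T,M_0,M_1,\dots$. In place of $V^m$ we use the space $V[x]$ of polynomials, as in Kalman's construction of minimal realizations \cite[Chapter 10]{KFA}. Put
\[
Q\Bigl(\sum_rv_rx^r\Bigr)=\sum_rM_rv_r,\qquad
\calK=\{f\in V[x]\mid Q(x^rf)=0\text{ for all }r\ge0\}.
\]
Thus $Qf$ is the sum of the residues of $Af$ at the finite poles, and $f\in\calK$ exactly when $Af$ is a polynomial. The space $W=V[x]/\calK$ is finite-dimensional, because $\calK\supset d(x)V[x]$ for a common denominator $d$ of $A$. The map $Q$ descends to $W$. Let $S$ be multiplication by $x$ on $W$, and let $Pv$ be the class of the constant polynomial $v$. Then $M_r=QS^rP$.

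Splitting $V[x]/d(x)V[x]$ by the Chinese remainder theorem identifies $(W,S,Q,P)$ with Yamakawa's canonical datum, as written in \cite[Section 2.3]{Y16}. With the signs of \cite{Y11}, the \emph{Harnad dual} of $A$ is
\[
\HD(A)(y)=S+P(y-T)^{-1}Q=S+\sum_{k\ge0}PT^kQ\,y^{-k-1}.
\]

\begin{theorem}[Theorem 7 of \cite{Y11}]\label{thm:HD}
If $A$ is irreducible and non-constant, then so is $\HD(A)$, and $\HD(\HD(A))$ is equivalent to $A$.
\end{theorem}

\begin{proof}
Some $M_r$ is nonzero, so $P\ne0$. The implications \eqref{eq:min} hold for every subspace $U$ preserved by $S$. The first follows from the definition of $\calK$, and the second holds because the constants generate $V[x]$ over $\bbC[x]$.

Let $Q'\colon W[y]\to W$ and $\calK'\subset W[y]$ be the map and the subspace attached to $\HD(A)$. The coefficients of $\HD(\HD(A))$ are induced on $W[y]/\calK'$ by multiplication by $y$ and by the operators $M_r'$ that send $g\in W[y]$ to the constant polynomial $S^rQ'g$. Define
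\[
\Psi\colon W[y]\to V,\qquad \Psi\Bigl(\sum_kw_ky^k\Bigr)=\sum_kT^kQw_k .
\]
Then $\Psi(yg)=T\Psi(g)$ and $Q'=P\Psi$, whence $\Psi M_r'=QS^rP\Psi=M_r\Psi$. So $\Psi$ again maps invariant subspaces to $0$ or onto $V$.

(a) If $U\subset W$ is nonzero and invariant, then $U[y]$ is invariant and its image contains $QU\ne0$. Hence $\Psi(U[y])=V$. It follows that $PV=Q'(U[y])\subset U$, so $U=W$.

(b) The subspace $\calK'$ is invariant and $P\Psi(\calK')=Q'\calK'=0$, so $\Psi(\calK')=0$. Conversely, $Q'(y^kg)=PT^k\Psi(g)$ shows that $\Ker\Psi\subset\calK'$.

Thus $\HD(A)$ is irreducible and $\Psi$ induces the required equivalence. Since $\calK'\ne W[y]$, we have $Q'\neq0$, so $\HD(A)$ is non-constant.
\end{proof}

\section{Concluding remarks}\label{sec:end}

One intertwining map $\Psi$ gives both the invertibility of the $q$-middle Laplace transform and the preservation of irreducibility (Theorem \ref{thm:main}), and it does the same for Harnad duality (Theorem \ref{thm:HD}). The parameter $q$ enters only through the cancellation leading to \eqref{eq:double}. Replacing $q$ by $1$ and $D_x^\pm$ by $d/dx$ in Section \ref{sec:qML} therefore proves the one-variable theorem of Adachi \cite[Theorem 2.10]{A} as well. We have not treated his theorem for Pfaffian systems in several variables, where $\Psi$ would also have to intertwine the coefficients in the other directions.

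\begin{thebibliography}{99}

\bibitem{A}
S.~Adachi, Middle Laplace transform and middle convolution for linear Pfaffian systems with irregular singularities, arXiv:2502.01263.

\bibitem{AN}
S.~Adachi and T.~Nobukawa, $q$-middle Laplace transform and its applications, arXiv:2610.29490.

\bibitem{AT}
Y.~Arai and K.~Takemura, Reformulation of $q$-middle convolution and applications, arXiv:2503.11214.

\bibitem{DR}
M.~Dettweiler and S.~Reiter, An algorithm of Katz and its application to the inverse Galois problem, \emph{J. Symbolic Comput.} 30 (2000), 761--798.

\bibitem{H}
J.~Harnad, Dual isomonodromic deformations and moment maps to loop algebras, \emph{Comm. Math. Phys.} 166 (1994), 337--365.

\bibitem{KFA}
R.~E.~Kalman, P.~L.~Falb and M.~A.~Arbib, \emph{Topics in Mathematical System Theory}, McGraw-Hill, 1969.

\bibitem{Katz}
N.~M.~Katz, \emph{Rigid Local Systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.

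\bibitem{N}
T.~Nobukawa, A $3\times3$ linear $q$-difference system with $E_8^{(1)}$-symmetry, arXiv:2601.06070.

\bibitem{SY}
H.~Sakai and M.~Yamaguchi, Spectral types of linear $q$-difference equations and $q$-analog of middle convolution, \emph{Int. Math. Res. Not.} 2017, no.~7, 1975--2013.

\bibitem{Y11}
D.~Yamakawa, Middle convolution and Harnad duality, \emph{Math. Ann.} 349 (2011), 215--262.

\bibitem{Y16}
D.~Yamakawa, Fourier--Laplace transform and isomonodromic deformations, \emph{Funkcial. Ekvac.} 59 (2016), 315--349.

\end{thebibliography}

\end{document}
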